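\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, tikz}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sstart}{\mathsf{start}}
\newcommand{\sload}{\mathsf{load}}
\newcommand{\ap}[1]{\langle #1 \rangle}

\begin{document}

\title{Network coding solvability is undecidable for a fixed number of source-destination pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple unicast network is solvable if, over some finite alphabet, every destination can recover the symbol sent by its source when each link carries one symbol. Solvability can be decided in polynomial time for two source-destination pairs, while it is undecidable if the number of pairs is unbounded. In this paper, we prove that there is a constant $r_0$ such that, for every fixed $r \ge r_0$, the solvability of acyclic networks with $r$ pairs is undecidable. Equivalently, solvability is undecidable for the closure operators of digraphs of rank $r$. It follows that two unicast sessions with fixed rates are already undecidable. We also show that the number of nodes which must perform coding is not bounded by any function of the number of pairs. The proof has two main ingredients. The first is a fixed network which forces the alphabet to be a Boolean ring describing a halting computation. The second is a pair of ladder-shaped circuits, with four inputs and six outputs in total, which force the input of that computation to match their own length.
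\end{abstract}

\section{Introduction} \label{sec:intro}

In network coding \cite{ACLY00}, each node of a network may send an arbitrary function of the symbols it receives. The solvability problem asks whether an alphabet and such functions can be chosen so that all demands are met. Every instance can be turned into a multiple unicast \cite{DZ06}, in which $r$ sources each send one symbol to their own destination. The number $r$ of pairs is then the basic parameter of the problem. Riis \cite{Rii07} showed that such a network is solvable exactly when an associated digraph has guessing number $r$. Gadouleau \cite{Gad13} recast the problem as the solvability of a closure operator of that digraph, and $r$ then becomes the rank of the closure operator.

The problem is hard when the number of destinations may grow. Rasala Lehman and Lehman \cite{LL04} proved NP-hardness results. K\"uhne and Yashfe proved that it is undecidable whether a matroid is multilinear \cite{KY22a}, or entropic \cite{KY22b}. Li \cite{Li23} proved that network coding solvability is undecidable. These arguments encode a list of clauses or of algebraic relations, and in a network each item of the list needs its own destinations. The resulting number of pairs is therefore unbounded.

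For a bounded number of pairs, the known results are positive. Routing in acyclic networks is solvable in polynomial time for every fixed $r$ \cite{FHW80}, and so is linear coding over a fixed field \cite{INP+08}. Wang and Shroff \cite{WS10} characterised the solvable networks with two pairs (see also \cite{CLFF10}); in the terms of \cite{Gad13}, every closure operator of a digraph of rank two is solvable. For a single multicast, the number of nodes which need to code is bounded in terms of the rate and the number of destinations \cite{LSB06}. For three pairs, partial results are given in \cite{HR13}. Two sessions can simulate any number of sessions \cite{KATW18}, but only by letting their rates grow. This leaves the question of whether solvability is tractable, or at least decidable, for every fixed $r$. We are not aware of any earlier hardness result, even NP-hardness, for a fixed number of unit-rate pairs in an acyclic network.

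In this paper, we answer that question in the negative. Our contributions are as follows.
\begin{itemize}
	\item There is a constant $r_0$ such that, for every $r \ge r_0$, the solvability of networks with $r$ pairs is undecidable (Theorem \ref{th:main}). The same holds for closure operators of digraphs of rank $r$, and for the corresponding guessing and index coding problems (Corollary \ref{cor:closure}).

	\item Solvability is undecidable for two unicast sessions with the fixed rates $(r_0,r_0)$ (Corollary \ref{cor:two}).

	\item Solvable networks with $r_0$ pairs may require arbitrarily many coding nodes, and their smallest alphabet admits no computable bound (Corollary \ref{cor:nodes}).

	\item We obtain a general tool: a bounded number of pairs can force a circuit of any size to compute prescribed nonlinear functions over a Boolean ring (Theorem \ref{th:spec}).
\end{itemize}

The difficulty is that the instance must be stored in a part of the network which is observed at a bounded number of places only. Enlarging such a part usually helps the code, since the extra nodes can forward what they receive. We construct a family of circuits, the crossed ladders, and a family of nonlinear tasks for which the opposite happens: a ladder fails if it is too long. A second family of ladders fails if it is too short. Together, they compare their length with a number hidden in the structure of the alphabet. The rest of the network, which is fixed, ensures that a given machine halts on that number.

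The constant $r_0$ can be computed from any universal counter machine. It is large and we have not tried to optimise it; in particular, we do not settle the case $r=3$. Our results concern exact solvability over an unspecified alphabet, and not the approximation of capacity.

The paper proceeds as follows. Section \ref{sec:preliminaries} gathers the background. Section \ref{sec:spec} introduces specifications and relates them to networks and to counter machines. Ladders are studied in Section \ref{sec:ladders}, and the main results are derived in Section \ref{sec:main}. The proof of Theorem \ref{th:spec} is in the Appendix.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Functions and dependencies}

An {\em alphabet} is a finite set $A$ with $|A| \ge 2$. Let $u$ be a function and $X$ a set of functions, all with the same domain. We say that $X$ {\em determines} $u$, and write $X \to u$, if any two points which agree on all members of $X$ also agree on $u$. In particular, $\emptyset \to u$ means that $u$ is constant. We write $u \equiv v$ if $u \to v$ and $v \to u$. By counting, if $u$ and $v$ take values in the same finite set, then
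\begin{equation} \label{eq:onto}
	v \to u \mbox{ and } u \mbox{ is surjective} \quad \Longrightarrow \quad u \equiv v.
\end{equation}
To {\em relabel} a variable or a function is to compose it with a permutation of $A$; this preserves all dependencies.

The next lemma is the usual analysis of the butterfly network.

\begin{lemma} \label{lem:butterfly}
Let $u$ and the members of $Y$ be functions on a set $\Omega$. Let $s$ be a new variable ranging over $A$, and let $t = g(u,s)$ take values in $A$. If $(t,s) \to u$ and $(t,Y) \to s$ on $\Omega \times A$, then $Y \to u$.
\end{lemma}

\begin{IEEEproof}
Since $(t,Y) \to s$, the map $g(u(\omega),\cdot)$ is a permutation of $A$ for every $\omega \in \Omega$. Suppose that $\omega$ and $\omega'$ agree on $Y$, and choose $s,s'$ with $g(u(\omega),s) = g(u(\omega'),s')$. Then $(t,Y) \to s$ gives $s = s'$, and $(t,s) \to u$ gives $u(\omega) = u(\omega')$.
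\end{IEEEproof}

\subsection{Circuits and networks}

A {\em circuit} is a finite acyclic digraph with a list of {\em inputs} $x_1,\ldots,x_k$, which are its vertices of in-degree zero, and a list of vertices $v_1,\ldots,v_\ell$ called {\em outputs}. A {\em code} over $A$ assigns to each vertex other than the inputs an arbitrary $A$-valued function of the symbols on its in-neighbours. Every vertex then computes a function $A^k \to A$, which we denote by the name of the vertex. Relabelling the inputs turns a code into another code.

A {\em network} is a circuit whose inputs are called {\em sources} and whose outputs, called {\em destinations}, have out-degree zero and each request one source. A {\em solution} is a code in which every destination determines the source it requests. The network is {\em solvable} if it has a solution over some alphabet. It is an {\em $r$-pair network} if it has $r$ sources, each requested exactly once. This is the circuit representation used in \cite{Rii07, Gad13}. To obtain the model in which each link carries its own symbol, it suffices to split every vertex into two nodes joined by a link.

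We need the conversion of Dougherty and Zeger, together with the number of pairs it produces.

\begin{lemma}[\cite{DZ06}] \label{lem:unicast}
A network with $r$ destinations, in which every source is requested, can be effectively extended to an $r$-pair network which is solvable over the same alphabets. Any solution of the new network restricts to a solution of the old one.
\end{lemma}

\begin{IEEEproof}
Suppose that two destinations $u,u'$ request the source $x$. Make them intermediate vertices. Add a source $s$, a vertex $t$ with in-neighbours $u,s$, a destination for $x$ with in-neighbours $t,s$, and a destination for $s$ with in-neighbours $t,u'$. A solution of the old network extends by taking $t = x+s$ modulo $|A|$. Conversely, take a solution of the new network. Fixing $s$ shows that $u \to x$, so $u \equiv x$ by (\ref{eq:onto}). Thus $(t,s) \to u$, and Lemma \ref{lem:butterfly} yields $u' \to u \to x$. This step adds a source and preserves the number of destinations, and we repeat it until no source is requested twice.
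\end{IEEEproof}

\subsection{Counter machines} \label{sec:machines}

A {\em counter machine} has finitely many counters, which hold nonnegative integers, and a finite digraph of {\em states}. Each state performs one action. It may increase a counter by one. It may decrease a counter by one, which is allowed only if that counter is positive. It may test a (possibly empty) set of counters, which is allowed only if they are all zero. A {\em computation} is a walk which begins at a state $\sstart$, with all counters at zero, and along which every action is allowed. A {\em tour} is a computation which ends at its first return to $\sstart$.

For any recursively enumerable set $K$ of positive integers, there is a counter machine with the following properties.
\begin{enumerate}
	\item The state $\sstart$ tests all counters, and its only out-neighbour is a state $\sload$. The in-neighbours of $\sload$ are $\sstart$ and $\sload$.

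	\item There is a tour which visits $\sload$ exactly $n$ times if and only if $n \in K$. In that case, there is such a tour of odd length.
\end{enumerate}
Indeed, there is a program made of increments, decrements and jumps on zero which, started with $n$ in its first counter and zero in the others, halts if and only if $n \in K$ \cite{Min67}. A jump on zero is simulated by a choice between a test and a decrease followed by an increase. We let $\sload$ increase the first counter and lead either to itself or to the program. When the program halts, the machine empties its counters and enters an idle state, which leads either to itself or to $\sstart$.

\section{Specifications and network coding} \label{sec:spec}

\subsection{Specifications}

For a finite nonempty set $S$, the Boolean ring $\F^S$ consists of all functions $S \to \F$, with pointwise operations. We identify a subset of $S$ with its indicator function.

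A {\em signature} is a finite collection of set symbols and permutation symbols. A {\em structure} is a finite nonempty set $S$ together with a subset of $S$ for each set symbol and a permutation of $S$ for each permutation symbol. {\em Terms} are built from the variables $x_1,\ldots,x_k$, the set symbols and the constant $1$, by sums, products, and the operations $t \mapsto t \circ \theta$ and $t \mapsto t \circ \theta^{-1}$, where $\theta$ is a permutation symbol. In a structure, each term defines a function $A^k \to A$, where $A = \F^S$.

\begin{definition}
A {\em specification} $\Sigma$ in $k \ge 1$ variables consists of a signature, a finite set of terms called {\em axioms}, and a list of terms $t_1,\ldots,t_\ell$ called {\em targets}. A {\em model} is a structure in which all axioms are identically zero. A circuit with inputs $x_1,\ldots,x_k$ and outputs $v_1,\ldots,v_\ell$ {\em meets} $\Sigma$ if there are a model $S$ and a code over $\F^S$ such that $v_i \to t_i$ for all $i$.
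\end{definition}

In other words, the designer of the code may choose any model, but must then compute the targets of that model. A network can only request sources, and its alphabet has no given structure. Nonetheless, it can enforce any specification, at a cost which does not depend on the circuit.

\begin{theorem} \label{th:spec}
For every specification $\Sigma$ with $k$ variables and $\ell$ targets, there are an integer $r$ and an algorithm which extends any circuit $C$ with $k$ inputs and $\ell$ outputs to an $r$-pair network $N(\Sigma,C)$, such that $N(\Sigma,C)$ is solvable if and only if $C$ meets $\Sigma$. Moreover, for any solution over $A$, we can identify $A$ with $\F^S$ for some model $S$ and relabel the inputs of $C$ so that $v_i \to t_i$ for all $i$.
\end{theorem}

We prove Theorem \ref{th:spec} in the Appendix.

\subsection{Specifications and counter machines}

From now on, all signatures contain a set symbol $L$ and a permutation symbol $\theta$.

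\begin{definition}
A {\em run} of length $n$ in a structure is a sequence $s_1,\ldots,s_n$ of points of $L$ such that $s_{j+1} = \theta s_j$ for all $j<n$, while $\theta^{-1} s_1 \notin L$ and $\theta s_n \notin L$.
\end{definition}

The points of a run are necessarily distinct. We now encode tours as doubly periodic patterns, in the spirit of the periodic domino problem \cite{GK72}. A parity argument excludes the patterns in which no computation starts.

\begin{proposition} \label{prop:machine}
For every recursively enumerable set $K$ of positive integers, there are a signature and a finite set of axioms such that
\begin{enumerate}
	\item every model has a run whose length belongs to $K$;
	\item for every $n \in K$, there is a model in which $L$ is a disjoint union of runs of length $n$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Take a machine for $K$ as in Section \ref{sec:machines}. Let $\varepsilon_i(q) \in \{-1,0,1\}$ be the change made by the state $q$ to counter $i$. We use permutations $\theta$, $\eta$, $\delta$, a set $Q_q$ for each state, a set $R_i$ for each counter, and three sets $Z$, $E$, $E'$. We let $L = Q_{\sload}$. The conditions are as follows, for all $s \in S$.
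\begin{itemize}
	\item[(a)] $\theta\eta = \eta\theta$, $\delta\theta = \theta^2\delta$ and $\delta\eta = \eta^2\delta$.

	\item[(b)] The sets $Q_q$ partition $S$ and are invariant under $\eta$. The set $Z$ is invariant under $\theta$.

	\item[(c)] If $s \notin Z$, exactly one of $s$, $\eta s$ is in $E$. If $s \notin Q_{\sstart}$, exactly one of $s$, $\theta s$ is in $E'$.

	\item[(d)] If $s \in Q_q$ and $\theta s \in Q_{q'}$, then $(q,q')$ is an arc of the machine.

	\item[(e)] If $s \in Q_q$, then $\theta s \in R_i$ if and only if $\eta^{-\varepsilon_i(q)} s \in R_i$.

	\item[(f)] Let $s \in Q_q \cap Z$. If $q$ tests counter $i$, then $s \in R_i$. If $q$ decreases it, then $s \notin R_i$. If $q$ increases it, then $\theta s \notin R_i$.
\end{itemize}
An equality $\alpha = \beta$ between permutations is expressed by the axiom $x_1 \circ \alpha + x_1 \circ \beta$. The other conditions are axioms because every Boolean function is a polynomial over $\F$.

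Consider a model. By (a), each of $\theta$ and $\eta$ is conjugate to its square, so it has odd order and all its cycles have odd length. By (c), every cycle of $\theta$ meets $Q_{\sstart}$ and every cycle of $\eta$ meets $Z$. By (b), there is a point $o \in Q_{\sstart} \cap Z$. Write $(t,x) = \theta^t \eta^x o$ for integers $t$ and $x$. All points $(t,x)$ with the same $t$ have the same state $q_t$, and $q_0, q_1, \ldots$ is a periodic walk from $\sstart$. Also, $(t,x) \in Z$ if and only if $x$ belongs to the periodic set $Z_0 = \{x : (0,x) \in Z\}$, which contains $0$. Let $W$ be the least positive integer such that $-W \in Z_0$.

Let $n_i(t) = \varepsilon_i(q_0) + \cdots + \varepsilon_i(q_{t-1})$. We impose one last condition, which is also an axiom:
\begin{itemize}
	\item[(g)] If $s \in Q_{\sstart}$, then $s \in R_i$ if and only if $s \in Z$.
\end{itemize}
By (g), (e) and induction on $t \ge 0$, we have $(t,x) \in R_i$ if and only if $x - n_i(t) \in Z_0$. We claim that $0 \le n_i(t) < W$ for all $i$ and $t$, and that every action is allowed. Suppose the bounds hold at time $t$. Then $(t,0) \in R_i$ if and only if $n_i(t) = 0$, so by (f) the action of $q_t$ is allowed. An increase to $n_i(t+1) = W$ would give $(t+1,0) \in R_i$, against (f). This proves the claim. The walk is therefore a computation, and being periodic it begins with a tour. That tour visits $\sload$ exactly at times $1,\ldots,n$ for some $n \in K$, and $(1,0),\ldots,(n,0)$ is a run.

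Conversely, let $n \in K$. Take a tour $q_0,\ldots,q_T$ of odd length $T$ with $n$ visits to $\sload$, and let $n_i(t)$ be the value of counter $i$ before the action of $q_t$. Then $n_i(t) < T$ and $n_i(T) = n_i(0) = 0$. Let $S = \Z_T \times \Z_T$ and
$$
	\theta(t,x) = (t+1,x), \qquad \eta(t,x) = (t,x+1), \qquad \delta(t,x) = (2t,2x).
$$
Let $(t,x)$ belong to $Q_q$ if $q = q_t$, to $R_i$ if $x = n_i(t)$, and to $Z$ if $x = 0$. Representing residues by $1,\ldots,T$, let it belong to $E$ if $x$ is odd and to $E'$ if $t$ is odd. Conditions (a)--(g) hold, and $L = \{1,\ldots,n\} \times \Z_T$ is a disjoint union of runs of length $n$.
\end{IEEEproof}

\section{Ladders} \label{sec:ladders}

\subsection{Collapse times}

\begin{definition}
Let $\sigma_1,\ldots,\sigma_l \in \{0,\ldots,h\}$. The {\em ladder} of height $h$ and schedule $(\sigma_1,\ldots,\sigma_l)$ has four inputs $y = y_0$, $w = w_0$, $c$ and $d$. For $1 \le t \le h$, it has a vertex $y_t$ with in-neighbours $y_{t-1}$ and $c$. For $1 \le i \le l$, it has a vertex $w_i$ with in-neighbours $w_{i-1}$, $y_{\sigma_i}$ and $d$.
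\end{definition}

We use two ladders for each $m \ge 3$. The {\em crossed ladder}, shown in Figure \ref{fig:ladder}, has height $m$, and its schedule is the concatenation of the blocks
$$
	(j-1,\ j+1,\ j-1), \qquad j = 1,\ldots,m-1.
$$
The {\em straight ladder} has height $2m+1$ and schedule $(1,2,\ldots,2m)$.

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={draw,circle,inner sep=2pt}]
	\foreach \t in {0,1,2,3} {\node (y\t) at (3*\t,2) {$y_{\t}$};}
	\foreach \n in {0,1,2,3,4,5,6} {\node (w\n) at (1.5*\n,0) {$w_{\n}$};}
	\foreach \p/\q in {y0/y1,y1/y2,y2/y3,w0/w1,w1/w2,w2/w3,w3/w4,w4/w5,w5/w6,y0/w1,y2/w2,y0/w3,y1/w4,y3/w5,y1/w6} {\draw[-latex] (\p) -- (\q);}
\end{tikzpicture}
\caption{The crossed ladder for $m=3$. The arcs from $c$ to $y_1,y_2,y_3$ and from $d$ to $w_1,\ldots,w_6$ are omitted.} \label{fig:ladder}
\end{figure}

Fix a code on a ladder. For a given value of $c$, each $y_t$ is a function of $y$. The {\em collapse time} $\tau(c) \ge 1$ is the least $t$ for which that function is not injective, or infinity if there is none. For given values of $c$ and $d$, we say that
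\begin{itemize}
	\item $(c,d)$ {\em keeps} if the map $w \mapsto w_l$ is injective for every $y$;
	\item $(c,d)$ {\em moves} if $(y_h,w_l)$ determines $y$, as $(y,w)$ ranges over $A^2$.
\end{itemize}

The next lemma can be understood as follows. In order to store information about $y$, the lower path must erase information about $w$. It may only do so once it has ruled out $c'$. However, before time $\tau(c')$ every symbol on the upper path is consistent with $c'$.

\begin{lemma} \label{lem:collapse}
Suppose that $(c,d)$ moves, $(c',d)$ keeps, and $\tau(c)$ is finite. Then there exist $1 \le i \le j \le l$ such that $\sigma_i \ge \tau(c')$ and $\sigma_j < \tau(c)$. In particular,
\begin{align}
	\tau(c') &\le \tau(c) + 1 \quad \mbox{in the crossed ladder,} \label{eq:crossed}\\
	\tau(c') &\le \tau(c) - 1 \quad \mbox{in the straight ladder.} \label{eq:straight}
\end{align}
\end{lemma}

\begin{IEEEproof}
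Let $j$ be the largest index such that $\sigma_j < \tau(c)$, or $j=0$ if there is none. Suppose, for a contradiction, that $\sigma_i < \tau(c')$ for all $1 \le i \le j$. With $d$ fixed, write $w_i = \phi_i(w_{i-1},y_{\sigma_i})$; the functions $\phi_i$ are the same under $c$ and under $c'$.

Let $1 \le i \le j$ and $a \in A$. Under $c'$, the map $y \mapsto y_{\sigma_i}$ is a permutation, so some $y$ gives $y_{\sigma_i} = a$. For that $y$, the injective map $w \mapsto w_l$ is a composition of maps $A \to A$, one of which is $\phi_i(\cdot,a)$. Hence $\phi_i(\cdot,a)$ is a permutation. As $a$ was arbitrary, the map $w \mapsto w_j$ is a permutation for every $y$ under $c$ as well.

Now work under $c$. Choose $y \ne y'$ which give the same value of $y_{\tau(c)}$, and then $w, w'$ such that $(y,w)$ and $(y',w')$ give the same value of $w_j$. These two inputs agree on $y_t$ for all $t \ge \tau(c)$, hence on $y_h$ and on $y_{\sigma_i}$ for all $i>j$. They then agree on $w_l$, contradicting the fact that $(c,d)$ moves.

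Finally, $i \le j$ implies $\sigma_i \le \sigma_j + 2$ in the crossed ladder, and $\sigma_i \le \sigma_j$ in the straight ladder.
\end{IEEEproof}

\subsection{Measuring the length of a run}

For $a \in \F^S$, write $a^+ = a \circ \theta$ and $a^- = a \circ \theta^{-1}$. As a set, $a^-$ is the image $\theta(a)$. Thus $L(1+L^-)$ is the set of first points of runs, and $LL^+$ is $L$ without the last points of runs. Define the terms
\begin{align*}
	F(e) &:= y + (1+e)(1+e^-)(y+w),\\
	G(a) &:= y + ac\,(y + (cL)^-).
\end{align*}
Then $F(e)$ agrees with $y$ on $e \cup \theta(e)$ and with $w$ elsewhere, while $G(a)$ agrees with $(cL)^-$ on $a \cap c$ and with $y$ elsewhere.

Let $C_m$ be the circuit formed by the crossed and the straight ladder, which share their four inputs and nothing else. Its six outputs and their targets are listed below. The targets do not depend on $m$.
\begin{center}
\begin{tabular}{l|l|l}
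	Ladder & Output & Target\\
	\hline
	crossed & $y_1$ & $t_1 = G(L(1+L^-))$\\
	crossed & $y_{m-1}$ & $t_2 = G(LL^+)$\\
	crossed & $y_m$ & $t_3 = G(L)$\\
	crossed & $w_{3m-3}$ & $t_4 = F(d\,LL^+\,G(L)^+)$\\
	straight & $y_{2m+1}$ & $t_5 = (1+cL)(1+(cL)^-)\,y$\\
	straight & $w_{2m}$ & $t_6 = F(dL\,(1+(cL)^-))$
\end{tabular}
\end{center}

\begin{proposition} \label{prop:achieve}
If $L$ is a disjoint union of runs of length $m$, then $C_m$ has a code over $\F^S$ in which each output is equal to its target.
\end{proposition}

\begin{IEEEproof}
Let $L_j$ be the set of $j$-th points of the runs, for $1 \le j \le m$.

In the crossed ladder, let $y_t = G(L_1 + \cdots + L_t)$. This is computed from $y_{t-1}$ and $c$ by overwriting the coordinates in $L_t \cap c$, and it yields $t_1$, $t_2$ and $t_3$. Let $e = dLL^+G(L)^+$. This set is the union of the sets $e_j = eL_j$ for $1 \le j \le m-1$. Since $y_{j+1}$ agrees with $G(L)$ on $L_{j+1}$, we have $e_j = dL_j y_{j+1}^+$. The three vertices of block $j$ can therefore, in turn, add $y_{j-1}$, multiply by $(1+e_j)(1+e_j^-)$, and add $y_{j-1}$. The effect is to copy $y_{j-1}$ on $e_j \cup \theta(e_j)$ and to leave the other coordinates unchanged. That set lies in $L_j \cup L_{j+1}$, where $y_{j-1}$ still agrees with $y$. The last vertex thus computes $F(e) = t_4$.

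In the straight ladder, let $a_t = c \sum_{j : 2j < t} L_j$. Let $y_t$ be equal to $t+1$ modulo $2$ on $a_t \cup \theta(a_t)$, and agree with $y$ elsewhere. Since the sets $a_t$ increase with $t$, this is a function of $y_{t-1}$ and $c$; moreover $y_{2m+1} = t_5$. For $t \in \{2j-1,2j\}$, the vertex $w_t$ modifies $w_{t-1}$ as follows: for every $s \in d \cap L_j$ such that $y_t(s) = t$ modulo $2$, it copies the coordinates $s$ and $\theta s$ from $y_t$. At both of these times, $a_t = c(L_1 + \cdots + L_{j-1})$. Let $s \in d \cap L_j$. If $\theta^{-1}s \in c \cap L$, then $y_t(s) = t+1$ modulo $2$ at both times, and $s$ triggers no copy. Otherwise, $y_t$ agrees with $y$ at $s$ and $\theta s$ at both times, and $s$ triggers a copy at exactly one of them. Hence $w_{2m} = t_6$.
\end{IEEEproof}

\begin{proposition} \label{prop:converse}
Let $S$ be any structure, and suppose that $C_m$ has a code over $\F^S$ in which each output determines its target. Then the length $n$ of every run satisfies $m \le n \le 2m+1$.
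\end{proposition}

\begin{IEEEproof}
Let $s_1,\ldots,s_n$ be a run and let $d_j = \{s_j\}$.

We begin with the crossed ladder. Let $c_j = \{s_j,s_{j+1}\}$ for $j<n$, and $c_n = \{s_n\}$. The target $t_1$ is surjective, as it is equal to $y$ when $c=0$. Hence $y_1 \equiv t_1$ by (\ref{eq:onto}). When $c = c_1$, the target $t_1$ does not depend on $y(s_1)$, so $\tau(c_1) = 1$.

Let $j<n$ and $d = d_j$. When $c = c_j$, the coordinate $s_{j+1}$ of $G(L)$ is $1$. Thus $t_4 = F(\{s_j\})$ agrees with $y$ on $\{s_j,s_{j+1}\}$, while $t_3$ agrees with $y$ everywhere else. So $(c_j,d_j)$ moves. When $c = c_{j+1}$, the coordinate $s_{j+1}$ of $G(L)$ is $0$, and $t_4 = F(0) = w$. So $(c_{j+1},d_j)$ keeps. By (\ref{eq:crossed}) and induction, $\tau(c_n) \le n$. However, $t_2 = y$ when $c = c_n$, whence $\tau(c_n) \ge m$. This proves $m \le n$.

In the straight ladder, we instead let $c_j = \{s_j\}$. The target $t_5$ is surjective, so $y_{2m+1} \equiv t_5$. When $c = c_j$, it vanishes on $\{s_j,\theta s_j\}$ and agrees with $y$ elsewhere; in particular, $\tau(c_j) \le 2m+1$. When $(c,d) = (c_j,d_j)$, the target $t_6 = F(\{s_j\})$ agrees with $y$ on $\{s_j,\theta s_j\}$, so $(c_j,d_j)$ moves. When $j \ge 2$ and $(c,d) = (c_{j-1},d_j)$, we have $t_6 = F(0) = w$, so $(c_{j-1},d_j)$ keeps. By (\ref{eq:straight}),
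\begin{equation} \label{eq:chain}
	1 \le \tau(c_1) < \tau(c_2) < \cdots < \tau(c_n) \le 2m+1,
\end{equation}
and hence $n \le 2m+1$.
\end{IEEEproof}

\section{Main results} \label{sec:main}

\subsection{Undecidability for a fixed number of pairs}

\begin{theorem} \label{th:main}
For every recursively enumerable set $H$ of positive integers, there are an integer $r$ and a computable sequence $N_1,N_2,\ldots$ of $r$-pair networks such that $N_i$ is solvable if and only if $i \in H$. Consequently, there is a constant $r_0$ such that, for every fixed $r \ge r_0$, the solvability of $r$-pair networks is undecidable. More precisely, it is complete for the recursively enumerable sets under many-one reductions.
\end{theorem}

\begin{IEEEproof}
Let $K = \{3^i : i \in H\}$. Let $\Sigma$ be the specification in the variables $y,w,c,d$ with the axioms of Proposition \ref{prop:machine} and the targets $t_1,\ldots,t_6$. For $m = 3^i$, let $N_i = N(\Sigma,C_m)$. By Theorem \ref{th:spec}, its number of pairs does not depend on $i$, and it is solvable if and only if $C_m$ meets $\Sigma$.

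If $i \in H$, there is a model in which $L$ is a disjoint union of runs of length $m$, and $C_m$ meets $\Sigma$ by Proposition \ref{prop:achieve}. Conversely, suppose that $C_m$ meets $\Sigma$ in some model. That model has a run of length $n \in K$, and $m \le n \le 2m+1 < 3m$ by Proposition \ref{prop:converse}. Since $m$ and $n$ are powers of $3$, they are equal, and $i \in H$.

Let $r_0$ be the number of pairs obtained when $H$ is the halting set. Adding a new source joined directly to its destination does not affect solvability, which settles every $r \ge r_0$. Finally, the solvable networks are recursively enumerable, since we can try all codes over all alphabets.
\end{IEEEproof}

We remark that the networks $N_i$ differ from one another only in the length of their two ladders.

\subsection{Consequences}

Let $D$ be a digraph on $V$. Its closure operator $\cl_D$ maps $X \subseteq V$ to the set obtained by repeatedly adding any vertex whose in-neighbours are all present. The rank of $\cl_D$ is the minimum size $r$ of a feedback vertex set. It is solvable over $A$ if there are functions $f_v : A^r \to A$, $v \in V$, which are jointly injective and such that $\{f_u : u \in X\} \to f_v$ whenever $v \in \cl_D(X)$. This holds if and only if the guessing number of $D$ over $A$ is $r$, and if and only if the index coding problem on $D$ has a solution of length $|V|-r$ over $A$ \cite[Section VI]{Gad13}.

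\begin{corollary} \label{cor:closure}
Let $r \ge r_0$. Given a digraph $D$ such that $\cl_D$ has rank $r$, it is undecidable whether there is an alphabet over which these three equivalent properties hold.
\end{corollary}

\begin{IEEEproof}
Let $D$ be obtained from an $r$-pair network by merging each source with its destination. By \cite[Theorem 1]{Gad13}, the network is solvable over $A$ if and only if $\cl_D$ has rank $r$ and is solvable over $A$. As the rank is computable, the claim follows from Theorem \ref{th:main}.
\end{IEEEproof}

A {\em two-unicast network of rates $(r,r)$} has two sources, each holding a message in $A^r$ which is requested by one destination; all intermediate vertices still send one symbol of $A$. The rates $(1,1)$ are settled in \cite{WS10}. The proof below merges sessions by the method of Kamath, Anantharam, Tse and Wang \cite{KATW18}.

\begin{corollary} \label{cor:two}
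For every fixed $r \ge r_0$, the solvability of two-unicast networks of rates $(r,r)$ is undecidable.
\end{corollary}

\begin{IEEEproof}
Let $N$ be an $r$-pair network, and turn its sources $u_i$ and destinations $d_i$ into intermediate vertices. The first new source feeds $u_1,\ldots,u_r$, and the second feeds new vertices $s_1,\ldots,s_r$. For each $i$, add $t_i$ with in-neighbours $u_i,s_i$, add $a_i$ with in-neighbours $t_i,s_i$, and add $b_i$ with in-neighbours $t_i,d_i$. The first destination receives all the $a_i$ and the second all the $b_i$. A solution of $N$ extends by taking $t_i = u_i + s_i$ modulo $|A|$.

Conversely, in any solution the tuples $u = (u_i)$ and $s = (s_i)$ are bijective functions of the two messages, so we may take them as the independent variables. By (\ref{eq:onto}), $(a_i)$ is a bijective function of $u$ alone, and $(b_i)$ is a bijective function of $s$ alone. Since $a_i$ is a function of $(u_i,s_i)$ and $b_i$ is a function of $(u,s_i)$, we obtain $a_i \equiv u_i$ and $b_i \equiv s_i$. Lemma \ref{lem:butterfly} then gives $d_i \to u_i$ for all $i$, so $N$ is solvable.
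\end{IEEEproof}

An intermediate vertex is a {\em coding node} of a code if none of its in-neighbours determines it alone. The bound of \cite{LSB06} for multicast has no analogue for multiple unicast.

\begin{corollary} \label{cor:nodes}
For arbitrarily large $m$, there is a solvable $r_0$-pair network with $O(m)$ vertices in which every solution, over any alphabet, has at least $m$ coding nodes. Moreover, no computable function of the number of vertices bounds the smallest alphabet of the solvable $r_0$-pair networks.
\end{corollary}

\begin{IEEEproof}
Let $i$ belong to the halting set, let $m = 3^i$, and take any solution of $N_i$. By the last claim of Theorem \ref{th:spec}, Proposition \ref{prop:converse} applies to its restriction to $C_m$, and (\ref{eq:chain}) gives at least $m$ distinct collapse times in the straight ladder. Let $t$ be one of them. When $c=0$ we have $t_5 = y$, so both $y_{t-1}$ and $y_t$ are permutations of $y$. Hence $c$ does not determine $y_t$. If $y_{t-1}$ determined $y_t$, it would do so by a permutation, and $t$ would not be a collapse time. Thus $y_t$ is a coding node. For the second claim, such a bound would make solvability decidable by exhaustive search, as in \cite{Li23}.
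\end{IEEEproof}

\appendix

We prove Theorem \ref{th:spec} by means of two kinds of systems. A {\em dependency system} has finitely many letters: {\em sources}, which include $x_1,\ldots,x_k$, {\em outputs} $v_1,\ldots,v_\ell$, and {\em unknowns}. It has finitely many constraints $X \to u$, where $X$ is a set of letters and $u$ is a source or an unknown. The sources are independent variables ranging over $A$. A {\em solution for $C$ over $A$} consists of a code on $C$, which defines the outputs, and of an $A$-valued function of the sources for each unknown, such that all constraints hold.

An {\em additive system} may also contain equations $a+b=c$ between sources and unknowns. Its solutions include the choice of an $\F$-vector space structure on $A$.

Theorem \ref{th:spec} follows by combining Lemmas \ref{lem:dependency}, \ref{lem:additive} and \ref{lem:boolean}. The systems constructed do not depend on $C$. In passing from one solution to another, the code on $C$ is unchanged up to relabelling its inputs, which gives the last claim of the theorem.

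\subsection{From dependency systems to networks}

\begin{lemma} \label{lem:dependency}
For every dependency system, there are an integer $r$ and an algorithm which extends any $C$ to an $r$-pair network that is solvable over $A$ if and only if the system has a solution for $C$ over $A$.
\end{lemma}

\begin{IEEEproof}
Let $x$ be the tuple of all sources of the system. Start from $C$, the sources $x$, and a new source $z$. For each unknown $u$, add a vertex $\tilde{u}$ with in-neighbours $x,z$. For a set $X$ of letters, let $\tilde{X}$ be obtained by replacing each unknown $u$ with $\tilde{u}$. We treat each constraint $X \to u$ as follows.
\begin{itemize}
	\item If $u$ is a source, add a destination for $u$ with in-neighbours $\tilde{X},z$.
	\item If $u$ is an unknown, add a new source $s$ and a vertex $t$ with in-neighbours $\tilde{u},s$. Then add a destination for $z$ with in-neighbours $t,s,x$, and a destination for $s$ with in-neighbours $t,\tilde{X},z$.
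\end{itemize}
Finally, join any source which is not yet requested to a new destination requesting it. The number of destinations does not depend on $C$.

A solution of the system yields a solution of the network, with $\tilde{u} = u+z$ and $t = \tilde{u}+s$ modulo $|A|$. Conversely, take a solution of the network and a constraint of the second kind, and write $t = g(\tilde{u},s)$. For fixed $x$ and $s$, the map $z \mapsto t$ is injective, so $g(\cdot,s)$ is a permutation. Thus $(t,s) \to \tilde{u}$, and Lemma \ref{lem:butterfly} gives $(\tilde{X},z) \to \tilde{u}$. Hence, for any fixed $z_0 \in A$, the functions $u(x) := \tilde{u}(x,z_0)$ satisfy the constraints of both kinds. We conclude by Lemma \ref{lem:unicast}.
\end{IEEEproof}

\subsection{From additive systems to dependency systems}

The first step below is the known coordinatisation of the Fano matroid \cite{Mat99, DFZ06}, also used in \cite{Li23}. We include the argument for completeness.

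\begin{lemma} \label{lem:additive}
For every additive system, there is a dependency system such that, for all $C$ and $A$, one has a solution if and only if the other does.
\end{lemma}

\begin{IEEEproof}
Let $x$ be the tuple of sources of the additive system. We add sources $z,z',z''$ and impose the following constraints.
\begin{itemize}
	\item[(a)] There are unknowns $p,p',p'',h$, and in each of the triples
	\begin{gather*}
		\{z,z',p\},\ \{z,z'',p'\},\ \{z',z'',p''\},\ \{p,p',p''\},\\
		\{p,z'',h\},\ \{p',z',h\},\ \{z,p'',h\},
	\end{gather*}
	any two members determine the third.

	\item[(b)] For each source or unknown $a$ of the additive system, there are unknowns $[a]$, $[a]'$ with
	\begin{gather*}
		(x,z) \to [a], \qquad (x,[a]) \to z, \qquad (x,z') \to [a]',\\
		([a],p) \to [a]', \qquad ([a]',p) \to [a].
	\end{gather*}
	If $a$ is a source, we also require $(a,z) \to [a]$ and $([a],z) \to a$.

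	\item[(c)] Each constraint $X \to a$ becomes $([X],z) \to [a]$, where $[X]$ is obtained by putting brackets around all letters of $X$ except the outputs.

	\item[(d)] For each equation $a+b=c$, there is an unknown $u$ with
	$$
		(x,p) \to u, \qquad (x,u) \to p, \qquad ([a],[b]') \to u, \qquad ([c],z') \to u.
	$$
\end{itemize}
Given a solution of the additive system, these are satisfied by $p = z+z'$, $p' = z+z''$, $p'' = z'+z''$, $h = z+z'+z''$, $[a] = z+a$, $[a]' = z'+a$ and $u = z+z'+c$.

Conversely, consider a solution of the dependency system. By (a), $h$ is a function of $(z,z',z'')$ and is a permutation in each argument. Choose an element $0 \in A$, and relabel $h,z,z',z''$ so that $h(\alpha,0,0) = h(0,\alpha,0) = h(0,0,\alpha) = \alpha$ for all $\alpha$. Since $p$ and $h$ determine each other when $z''=0$, we may relabel $p$ so that $p(z,z') = h(z,z',0)$. Likewise, we take $p'(z,z'') = h(z,0,z'')$ and $p''(z',z'') = h(0,z',z'')$. These are three latin squares with identity $0$. Write
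$$
	h = h_1(p,z'') = h_2(p',z') = h_3(z,p'').
$$
Setting one source to zero at a time shows that, as binary operations, $h_1 = p' = p''$ and $h_3 = p = p'$. Denote this common operation by $+$. It is associative, since $(z+z')+z'' = h = z+(z'+z'')$. Setting $z''=0$ and then $z=0$ gives $h_2(\alpha,\beta) = \alpha+\beta$ and $h_2(\alpha,\beta) = \beta+\alpha$. Thus $A$ is an abelian group. At $(z,z',z'') = (\alpha,-\alpha,\alpha)$ we have $p=p''=0$, so $p' = \alpha+\alpha$ does not depend on $\alpha$. Hence $A$ is a vector space over $\F$, and $p = z+z'$.

By (b), $[a]$ is a function of $(x,z)$ and $[a]'$ is a function of $(x,z')$. Comparing two inputs with the same value of $p$, we find
\begin{equation} \label{eq:shift}
	[a](x,\alpha) = [a](\bar{x},\bar{\alpha}) \quad \Longrightarrow \quad [a]'(x,\beta) = [a]'(\bar{x},\beta+\alpha+\bar{\alpha}) \mbox{ for all } \beta,
\end{equation}
and the same holds with $[a]$ and $[a]'$ exchanged. As $[a](x,\cdot)$ is a permutation, we can define $\hat{a}(x)$ by $[a](x,\hat{a}(x)) = [a](0,0)$; note that $\hat{a}(0) = 0$. Applying (\ref{eq:shift}) and then its counterpart yields
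$$
	[a]'(x,\beta) = [a]'(0,\beta+\hat{a}(x)), \qquad [a](x,\beta) = [a](0,\beta+\hat{a}(x)).
$$
The map $[a]'(0,\cdot)$ is injective, for otherwise the counterpart of (\ref{eq:shift}) would give the permutation $[a](0,\cdot)$ a nonzero period. Therefore $[a] \equiv z + \hat{a}$ and $[a]' \equiv z' + \hat{a}$.

If $a$ is a source, then $\hat{a} \equiv a$, and we relabel it so that $\hat{a} = a$. By (c), the functions $\hat{a}$ satisfy the dependencies of the additive system. In (d), when $x=0$ we have $u = \phi(z+z')$ for some permutation $\phi$. The third constraint shows that $u$ takes the same value at $(x,z,z')$ and at $(0,z+\hat{a}(x),z'+\hat{b}(x))$. Hence $u = \phi(z+z'+\hat{a}+\hat{b})$. Similarly, the fourth gives $u = \phi(z+z'+\hat{c})$, and so $\hat{a}+\hat{b} = \hat{c}$.
\end{IEEEproof}

\subsection{From specifications to additive systems}

In an additive system, a sum of sources and unknowns can be named by a new unknown, so we freely use such sums in constraints. We also use the following fact.
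\begin{itemize}
	\item[($*$)] If $\phi(a)+\psi(b)$ depends only on $a+b$, then $\phi(a)+\phi(0) = \psi(a)+\psi(0)$, and this function of $a$ is linear.
\end{itemize}
Indeed, comparing $(a,0)$ with $(0,a)$ gives the equality, and comparing $(a,b)$ with $(a+b,0)$ then gives linearity.

The next lemma is the source of all nonlinearity. Its constraints hold in any Boolean ring, with $f = x_0s$, $f' = x_0s'$ and $f'' = ss'$; the last one then expresses the expansion of $(x_0+s)(x_0+s')$.

\begin{lemma} \label{lem:product}
Let $A$ be a vector space over $\F$. Suppose that the $A$-valued functions $f(x_0,s)$, $f'(x_0,s')$ and $f''(s,s')$ satisfy
\begin{equation} \label{eq:product}
\begin{aligned}
	(x_0,s+s') &\to f+f', & (s,x_0+s') &\to f+f'',\\
	(s',x_0+s) &\to f'+f'', \qquad & (x_0+s,x_0+s') &\to f+f'+f''+x_0.
\end{aligned}
\end{equation}
Then $B(a,b) := f(a,b)+f(a,0)+f(0,b)+f(0,0)$ is bilinear and symmetric, and $B(a,a) = a$ for all $a$.
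\end{lemma}

\begin{IEEEproof}
Adding constants, we may assume that the three functions vanish at $(0,0)$. Define $B'$ and $B''$ from $f'$ and $f''$ in the same way as $B$. Applying ($*$) to the first three constraints gives
\begin{align*}
	f(a,b)+f(a,0) &= f'(a,b)+f'(a,0),\\
	f(a,b)+f(0,b) &= f''(b,a)+f''(b,0),\\
	f'(a,b)+f'(0,b) &= f''(a,b)+f''(0,b),
\end{align*}
where the first line is linear in $b$ and the second is linear in $a$. Hence $B$ is bilinear. Setting $a=0$ in the first line and $b=0$ in the others gives
\begin{equation} \label{eq:margins}
	f(0,b) = f'(0,b), \qquad f(a,0) = f''(0,a), \qquad f'(a,0) = f''(a,0).
\end{equation}
Adding these to the three lines, we obtain $B(a,b) = B'(a,b) = B''(a,b)$ and $B(a,b) = B''(b,a)$, so $B$ is symmetric. By (\ref{eq:margins}) again, $f(a,a)+f'(a,a)+f''(a,a) = 3B(a,a) = B(a,a)$. The last constraint, applied to the inputs $(a,a,a)$ and $(0,0,0)$, now gives $B(a,a)+a = 0$.
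\end{IEEEproof}

The operators in the next proof follow the von Staudt style encodings of linear maps in \cite{KY22a, Li23}, except that our linear maps may depend on other sources.

\begin{lemma} \label{lem:boolean}
For every specification $\Sigma$, there is an additive system which has a solution for $C$ over some alphabet if and only if $C$ meets $\Sigma$.
\end{lemma}

\begin{IEEEproof}
The sources are $\xi = (x_0,x_1,\ldots,x_k)$, $s$ and $s'$. An {\em operator} $P$ is a pair of unknowns $P\ap{s}$, $P\ap{s'}$ subject to
$$
	(\xi,s) \to P\ap{s}, \qquad (\xi,s') \to P\ap{s'}, \qquad (\xi,s+s') \to P\ap{s}+P\ap{s'}.
$$
By ($*$), in any solution there is a linear map $P(\xi) : A \to A$ for each $\xi$ such that $P\ap{s} + P(\xi)s$ and $P\ap{s'} + P(\xi)s'$ depend on $\xi$ only. We express relations between these linear maps, for all $\xi$, as follows. In the last row, $X$ consists of functions of $\xi$.
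\begin{center}
\begin{tabular}{l|l}
	Relation & Constraint\\
	\hline
	$P = I$ & $\xi \to P\ap{s}+s$\\
	$P+Q = R$ & $\xi \to P\ap{s}+Q\ap{s}+R\ap{s}$\\
	$PQ = R$ & $(\xi,Q\ap{s}+s') \to R\ap{s}+P\ap{s'}$\\
	$X \to P$ & $(X,s) \to P\ap{s}$
\end{tabular}
\end{center}
Each constraint implies its relation; for the third, compare $(s,s') = (a,Q(\xi)a)$ with $(0,0)$. Conversely, if some families of linear maps satisfy the relations, then the choice $P\ap{s} = P(\xi)s$, $P\ap{s'} = P(\xi)s'$ satisfies the constraints. By naming intermediate results, we can thus impose any polynomial identity between operators. The additive system consists of the following.
\begin{itemize}
	\item[(a)] Operators $M_0,\ldots,M_k$, with $(x_0,s) \to M_0\ap{s}$ and $(x_0,s') \to M_0\ap{s'}$. An unknown $f''$ with $(s,s') \to f''$, and the constraints (\ref{eq:product}) for $f = M_0\ap{s}$ and $f' = M_0\ap{s'}$.

	\item[(b)] For $1 \le i \le k$, the relations $x_i \to M_i$, $(x_0+x_i) \to M_0+M_i$ and $M_0M_i = M_iM_0$.

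	\item[(c)] For each set symbol $E$, an operator $M_E$ with $\emptyset \to M_E$ and $M_0M_E = M_EM_0$.

	\item[(d)] For each permutation symbol $\theta$, operators $T_\theta$, $T'_\theta$ such that $\emptyset \to T_\theta$, $T_\theta T'_\theta = I$, and $T_\theta M_1 T'_\theta$ commutes with $M_0$.

	\item[(e)] For each subterm $t$ of an axiom or a target, an operator $M_t$, given by $M_{x_i} = M_i$, by (c) for set symbols, by $I$ for the constant $1$, and by
	\begin{gather*}
		M_{t+t'} = M_t+M_{t'}, \qquad M_{tt'} = M_tM_{t'},\\
		M_{t \circ \theta} = T_\theta M_t T'_\theta, \qquad M_{t \circ \theta^{-1}} = T'_\theta M_t T_\theta.
	\end{gather*}

	\item[(f)] The relation $M_t = 0$ for each axiom $t$, and $v_i \to M_{t_i}$ for each target $t_i$.
\end{itemize}
If $C$ meets $\Sigma$ over $A = \F^S$, we obtain a solution by letting $M_i$ and $M_t$ be the multiplications by $x_i$ and by $t$, letting $T_\theta a = a \circ \theta$, and taking $f'' = ss'$.

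Conversely, consider any solution. Take $B$ from Lemma \ref{lem:product} and write $B_a = B(a,\cdot)$. Then $M_0 = B_{x_0}+\Lambda_0$ for a constant linear map $\Lambda_0$. For $i \ge 1$, comparing $(x_0,x_i) = (a,a)$ with $(0,0)$ in (b) gives $M_i = B_{x_i}+\Lambda_i$, with $\Lambda_i$ constant. So $B_a+\Lambda_0$ commutes with $B_b+\Lambda_i$ for all $a,b \in A$. Taking $a=b=0$, then $a=0$, then $b=0$, we see that $\Lambda_0$ and $\Lambda_i$ commute with each other and with every $B_a$. It follows that $B_aB_b = B_bB_a$ for all $a,b$.

The product $ab := B(a,b)$ is bilinear, commutative and idempotent. It is also associative, since
$$
	a(bc) = B_aB_c\,b = B_cB_a\,b = (ab)c.
$$
Thus $A$ is a finite nonzero Boolean ring, and so it is isomorphic to $\F^S$ for a nonempty set $S$. A linear map $\Lambda$ which commutes with all multiplications is itself a multiplication, because $\Lambda(a) = a\Lambda(1)$. Hence $M_i$ is the multiplication by $x_i+\Lambda_i(1)$. We relabel each $x_i$ by this translation, so that $M_i$ becomes the multiplication by $x_i$. The relations in (c)--(f) are unaffected.

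As $x_0$ varies, $M_0$ ranges over all multiplications. By (c), each $M_E$ is therefore the multiplication by a fixed subset of $S$, which we take as the interpretation of $E$. By (d), conjugation by $T_\theta$ maps multiplications to multiplications. It thus induces an injective endomorphism, and hence an automorphism, of the finite ring $\F^S$. Such an automorphism has the form $a \mapsto a \circ \theta$ for a permutation of $S$, which we take as the interpretation of $\theta$. By (e) and induction, $M_t$ is the multiplication by the value of $t$ in this structure. Finally, (f) states that the structure is a model and that $v_i \to t_i$ for all $i$.
\end{IEEEproof}

\end{document}
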